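\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the stochastic Ginzburg--Landau approximation on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi, Bl\"omker and Schneider proved that, near its first instability, the Swift--Hohenberg equation on the real line with small space-time white noise is approximated by a stochastic Ginzburg--Landau equation. We give a short, self-contained proof of their theorem, with the same norm, rate, time scale and probability bound.

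We smooth the non-Gaussian part of the amplitude over one wavelength and add a third harmonic that solves a damped ordinary differential equation. The residual of this ansatz is explicit and is bounded by elementary heat kernel estimates. Neither regularity theory in weighted H\"older spaces nor a comparison of the two semigroups as operators is needed. The proof also bounds all moments of the error and admits initial amplitudes as rough as the solution itself.
\end{abstract}

\section{Introduction}

The subject of this note is the stochastic Swift--Hohenberg equation
\begin{equation}\label{e:SH}
\partial_t u=-(1+\partial_x^2)^2u+\nu\varepsilon^2u-u^3+\sigma\varepsilon^{3/2}\partial_tW,\qquad x\in\R,
\end{equation}
where $\partial_tW$ is space-time white noise, $\nu\in\R$ and $\sigma\ge0$ are fixed, and $\varepsilon\in(0,1]$. For times of order $\varepsilon^{-2}$ its solutions are expected to stay close to the modulated wave
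\[
u_A(t,x)=\varepsilon A(\varepsilon^2t,\varepsilon x)e^{ix}+c.c.,
\]
where $c.c.$ is the complex conjugate of the preceding terms. The amplitude $A$ solves the Ginzburg--Landau equation
\begin{equation}\label{e:GL}
\partial_TA=4\partial_X^2A+\nu A-3|A|^2A+\sigma\eta,\qquad A(0)=A_0,
\end{equation}
with a complex space-time white noise $\eta$ that carries the Fourier modes of $\partial_tW$ near the wave number $1$.

There are two obstacles to a proof. The amplitude has less than half a derivative, so $u_A$ cannot be inserted into a fourth order equation. It is also unbounded in space, so the cubic is not locally Lipschitz on the natural weighted spaces. Bianchi, Bl\"omker and Schneider \cite{BBS} overcame both. Our purpose is a simpler proof of their theorem.

\subsection{Modulation equations for deterministic PDEs}

For $\sigma=0$ the approximation was justified by Collet and Eckmann \cite{CE}. Kirrmann, Schneider and Mielke \cite{KSM} gave a short argument: add a third harmonic proportional to $A^3$ to the ansatz, compute the residual, and apply Gronwall's inequality. We follow their plan. Filtering the amplitude in Fourier space is also a familiar device, see Schneider \cite{Sch}. The weighted energy estimate for the linear operator goes back to Mielke and Schneider \cite{MS}.

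\subsection{Modulation equations for SPDEs}

Bl\"omker, Hairer and Pavliotis \cite{BHP} treated domains of length of order $1/\varepsilon$, splitting solutions into a Gaussian and a more regular part. On the real line, Bianchi and Bl\"omker \cite{BB} solved the linear problem in weighted supremum norms. They noted that bounds in $L^2_{\rm loc}$ might be much easier, but would not control the cubic.

The nonlinear theorem of \cite{BBS} rests on \cite{BB} and on three further steps:
\begin{itemize}
\item a bootstrap through $L^p$, $H^1$ and $W^{1,p}$ estimates, which gives weighted H\"older bounds for $A$;
\item three exchange lemmas, which compare the Swift--Hohenberg and Ginzburg--Landau semigroups on weighted H\"older spaces by Fourier multiplier estimates;
\item a weighted $L^2$ energy estimate for the error.
\end{itemize}
Later work includes a sketch for quadratic nonlinearities \cite{BB20} and a result for periodic domains in higher dimensions with more regular noise \cite{LS}. We know of no other proof of the theorem of \cite{BBS}. In \cite[Remark 2.1]{LS} the ansatz of \cite{KSM} is set aside because the time derivative of the third harmonic cannot be controlled when $A$ is rough. The ansatz below avoids this difficulty.

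\subsection{Outline of the paper and main results}

Let $w_\varrho(x)=(1+x^2)^{-\varrho/2}$. We write $L^p_\varrho$, $W^{k,p}_\varrho$ and $H^k_\varrho=W^{k,2}_\varrho$ for the Lebesgue and Sobolev spaces of the measure $w_\varrho(x)\,dx$, and $L^2_{\varrho,\varepsilon}$ for the $L^2$-space of $w_\varrho(\varepsilon x)\,dx$. In the last norm $u_A$ has size $\varepsilon^{1/2}$. The main theorem of \cite{BBS} reads as follows.

\begin{theorem}[Approximation]\label{thm:main}
Let $T_0>0$ and $\varrho>1$. Suppose that $A_0\in W^{1,p}_{\varrho_0}$ for some $\varrho_0>2$ and all $p>1$. Let $A$ solve \eqref{e:GL} on $[0,T_0]$ and let $u$ solve \eqref{e:SH}, with the noises coupled as in Section~\ref{sec:set}. There is a constant $C$, and for all $\delta,q>0$ a constant $C_{q,\delta}$, such that for all $\varepsilon\in(0,1]$
\[
\mathbb{P}\Big(\sup_{[0,T_0\varepsilon^{-2}]}\|u-u_A\|_{L^2_{\varrho,\varepsilon}}
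\le C\|u(0)-u_A(0)\|_{L^2_{\varrho,\varepsilon}}+C\varepsilon^{1-2\delta}\Big)\ge1-C_{q,\delta}\,\varepsilon^q .
\]
\end{theorem}

From \cite{BB,BBS} we keep the coupling, the subtraction of the stochastic convolutions and the idea of the final energy estimate. The rest is replaced by three observations.

First, it suffices to work in $L^p$ over probability and weighted space, for all finite $p$ at once. These norms handle products by H\"older's inequality, and for Gaussian fields they reduce to variances. The linear theory then comes down to one explicit integral (Section~\ref{sec:sc}).

Secondly, the only regularity needed is that a shift by $h$ changes $A$ by $O(|h|^\alpha)$ in these norms, for $\alpha<1/2$. This follows from a pointwise bound of Kato type and Duhamel's formula (Section~\ref{sec:reg}).

Thirdly, the non-Gaussian part of $A$ can be smoothed at scale $\varepsilon$, at a cost of $\varepsilon^\alpha$, and then inserted into the differential equation. If the third harmonic is defined by a damped ODE instead of an algebraic relation, $A$ is never differentiated in time. The residual is explicit and of order $\varepsilon^\alpha$ (Section~\ref{sec:res}), and the Swift--Hohenberg semigroup is never applied to it.

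Section~\ref{sec:app} concludes with Theorem~\ref{thm:mom}, a stronger form of Theorem~\ref{thm:main}. Apart from elementary analysis we use two textbook results, Kolmogorov's continuity criterion and the Lions--Magenes lemma. Both are stated where they are needed.

\section{Setting}\label{sec:set}

We work in the slow variables $T=\varepsilon^2t$ and $X=\varepsilon x$, and write $\partial$ or a prime for $\partial_X$. Put $u(t,x)=\varepsilon U(T,X)$ and $\e_n(X)=e^{inX/\varepsilon}$. Then \eqref{e:SH} becomes
\[
\partial_TU=LU-U^3+\sigma\xi,\qquad L=-\varepsilon^{-2}(1+\varepsilon^2\partial^2)^2+\nu,
\]
where $\xi$ is again a real space-time white noise. The wave $u_A$ corresponds to $U_A=A\e_1+c.c.$, and
\begin{equation}\label{e:scale}
\|u(t)-u_A(t)\|_{L^2_{\varrho,\varepsilon}}=\varepsilon^{1/2}\|U(T)-U_A(T)\|_{L^2_\varrho}.
\end{equation}

We regard $\xi$ and $\eta$ as complex-linear maps from $L^2((0,T_0)\times\R;\mathbb{C})$ to centred Gaussian variables, with $\E|\xi(\varphi)|^2=\E|\eta(\varphi)|^2=\|\varphi\|_{L^2}^2$. The coupling used in \cite{BBS} is that of \cite[Rescaling Lemma]{BB}, namely $\xi=\Pi^+(\e_1\eta)+c.c.$, where $\Pi^+$ projects onto positive wave numbers. We need only the following consequence, in which $\hat\varphi$ is the Fourier transform in space:
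\begin{equation}\label{e:coupling}
\eta(\varphi)=\xi(\e_{-1}\varphi)\qquad\text{whenever $\hat\varphi(T,k)=0$ for $k\notin I:=[-1/\varepsilon,1/\varepsilon]$.}
\end{equation}

For $\zeta\in\{\xi,\eta\}$ and $m\in L^2((0,T_0)\times\R)$ define
\[
\zeta[m](T,X)=\zeta(\varphi_{T,X}),\qquad
\varphi_{T,X}(S,Y)=\frac{\one_{S<T}}{2\pi}\int_\R m(T-S,k)e^{ik(X-Y)}dk .
\]
The stochastic convolutions of the two equations are $Z=\sigma\xi[m_\varepsilon]$ and $\cZ=\sigma\eta[m_0]$, where
\[
m_\bullet(s,k)=e^{(\nu-\mu_\bullet(k))s},\qquad \mu_\varepsilon(k)=\varepsilon^{-2}(1-\varepsilon^2k^2)^2,\qquad \mu_0(k)=4k^2 .
\]
Finally, $P_s=e^{4s\partial^2}$ denotes the heat semigroup.

\begin{definition}[Solutions]\label{def:sol}
The processes $U=Z+V$ and $A=\cZ+B$ are solutions if the following holds almost surely for some $\varrho'$, which may be arbitrarily large.
\begin{enumerate}
\item $V$ lies in $L^\infty(0,T_0;L^2_{\varrho'})\cap L^2(0,T_0;H^2_{\varrho'})\cap L^4(0,T_0;L^4_{\varrho'})$, is continuous in time as a distribution, and is a weak solution of $\partial_TV=LV-(V+Z)^3$.
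\item $B$ lies in $L^3(0,T_0;L^3_{\varrho'})$ and satisfies
\begin{equation}\label{e:mild}
B(T)=P_TA_0+\int_0^TP_sF(T-s)\,ds,\qquad F=\nu B-3|A|^2A .
\end{equation}
\end{enumerate}
\end{definition}

This includes the weak solutions of \cite[Theorems 3.1 and 4.1]{BBS}; to get \eqref{e:mild}, test the weak formulation with the heat kernel. Solutions are given in the hypothesis of Theorem~\ref{thm:main}, so we use no existence or uniqueness result.

\subsection{Spaces}

Fix $T_0>0$, $\varrho>1$ and $\alpha\in(0,1/2)$. We may assume $\varrho'\ge\varrho$. For a random field $f$ on $[0,T_0]\times\R$ and $1\le p<\infty$ set
\[
\|f\|_p=\Big(\E\sup_{T\in[0,T_0]}\|f(T)\|_{L^p_\varrho}^p\Big)^{1/p}.
\]
Functions of $X$ alone are regarded as constant in time. Let $\tau_hf(X)=f(X-h)$.

\begin{definition}
We write $f=\cO(r)$ if $\|f\|_p\le C_p\,r$ for every $p$. We call $f$ \emph{regular} if $f=\cO(1)$ and $\tau_hf-f=\cO(|h|^\alpha)$ for $|h|\le1$.
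\end{definition}

Constants may depend on $\nu,\sigma,T_0,\varrho,\alpha,p$ and on the bounds for $A_0$. They never depend on $\varepsilon$ or on the parameters $h$ and $s$.

Since $w_\varrho$ is integrable, it suffices to check such bounds for large $p$. H\"older's inequality gives $\|fg\|_p\le\|f\|_{2p}\|g\|_{2p}$, and hence $\cO(r)\cO(r')=\cO(rr')$. Since $w_\varrho(X+h)\le(1+|h|)^\varrho w_\varrho(X)$, the shift $\tau_h$ has norm at most $(1+|h|)^\varrho$ on each $L^p_\varrho$. It follows that sums, products and conjugates of regular fields are regular. For time integrals we use Minkowski's inequality in the form
\begin{equation}\label{e:mink}
\Big\|\int_0^TK_sf(T-s)\,ds\Big\|_p\le\int_0^{T_0}\|K_sf\|_p\,ds ,
\end{equation}
where the operators $K_s$ act in space.

\begin{lemma}\label{lem:heat}
Let $0<s\le T_0+1$. For $j\ge0$ the operator $\partial^jP_s$ has norm at most $Cs^{-j/2}$ on $L^p_\varrho$. If $f$ is regular, then
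\[
(P_s-1)f=\cO(s^{\alpha/2}),\qquad \partial^jP_sf=\cO(s^{(\alpha-j)/2})\quad\text{for }j\ge1 .
\]
\end{lemma}

\begin{proof}
We have $\partial^jP_sf=\int g_s^{(j)}(h)\tau_hf\,dh$, where $g_s$ is the heat kernel. By scaling,
\[
\int_\R|g_s^{(j)}(h)|\,|h|^\beta(1+|h|)^\varrho\,dh\le Cs^{(\beta-j)/2}\qquad(\beta\ge0).
\]
The case $\beta=0$ gives the first claim. If $f$ is regular, then $\|\tau_hf-f\|_p\le C|h|^\alpha(1+|h|)^\varrho$ for all $h\in\R$. Since $\int g_s=1$ and $\int g_s^{(j)}=0$ for $j\ge1$, the other two quantities equal $\int g_s^{(j)}(h)(\tau_hf-f)\,dh$ with $j=0$ and $j\ge1$ respectively. Now take $\beta=\alpha$.
\end{proof}

\section{Stochastic convolutions}\label{sec:sc}

We use Kolmogorov's criterion \cite[Theorem I.2.1]{RY} in the following form. If a continuous process $y$ on $[0,T_0]$ satisfies $y(0)=0$ and $\|y(T)-y(S)\|_{L^p(\Omega)}\le K|T-S|^\beta$ with $\beta p>1$, then $\|\sup|y|\,\|_{L^p(\Omega)}\le C_{p,\beta,T_0}K$.

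\begin{lemma}\label{lem:gauss}
The field $\cZ$ is regular, $Z=\cO(1)$, and
\[
D:=Z-(\cZ\e_1+c.c.)=\cO(\varepsilon^\alpha).
\]
\end{lemma}

\begin{proof}
By Gaussianity and Plancherel's theorem,
\begin{equation}\label{e:iso}
\|\zeta[m](T,X)\|_{L^p(\Omega)}\le C_p\|m\|_{L^2}.
\end{equation}
For both symbols $\int_0^{T_0}m_\bullet^2\,ds\le C/(1+\mu_\bullet)$. Moreover $\mu_\varepsilon(k)\ge(|k|-1/\varepsilon)^2$. Hence $\|m_\bullet\|_{L^2}\le C$.

\emph{Increments.} The variance of $Z(T+s,X)-Z(T,X)$, or of the same increment of $\cZ$, is
\[
\frac{\sigma^2}{2\pi}\int_\R\Big(\int_0^sm_\bullet^2\,dS+\big(e^{(\nu-\mu_\bullet)s}-1\big)^2\int_0^Tm_\bullet^2\,dS\Big)dk
\le C\int_\R\min\Big\{s,\frac1{1+\mu_\bullet}\Big\}dk\le Cs^{1/2}.
\]
Here we used $|e^{(\nu-\mu)s}-1|\le C\min\{1,(1+\mu)s\}$. In space, $\tau_h\cZ-\cZ=\sigma\eta[(e^{-ikh}-1)m_0]$, and this symbol has squared norm at most
\[
C\int_\R\min\{1,h^2k^2\}\,k^{-2}dk\le C|h| .
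\]
For fixed $\varepsilon$ a bound $C_\varepsilon|h|$ holds for $Z$ in the same way. So both fields have continuous versions, which we use.

\emph{The difference.} Split $m_\varepsilon$ into its parts on $[0,2/\varepsilon]$, on $[-2/\varepsilon,0]$ and on the rest of $\R$. The first two parts give complex conjugate contributions to $Z$. In the first we replace $k$ by $1/\varepsilon+k$ and use \eqref{e:coupling}. With $a=\mu_\varepsilon(1/\varepsilon+k)=k^2(2+\varepsilon k)^2$ and $b=4k^2$ we obtain
\[
D=\sigma\xi\big[\one_{|k|>2/\varepsilon}\,m_\varepsilon\big]
+\sigma\Big(\e_1\,\eta\big[\one_I\,e^{\nu s}(e^{-as}-e^{-bs})-\one_{\R\setminus I}\,m_0\big]+c.c.\Big).
\]
The two tail symbols have squared norm at most $C\int_{1/\varepsilon}^\infty k^{-2}dk=C\varepsilon$. On $I$ we have $a\ge k^2$ and $|a-b|\le5\varepsilon|k|^3$, so
\[
\int_0^\infty(e^{-as}-e^{-bs})^2ds=\frac{(a-b)^2}{2ab(a+b)}\le\varepsilon^2 .
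\]
Since $I$ has length $2/\varepsilon$, \eqref{e:iso} gives $\|D(T,X)\|_{L^p(\Omega)}\le C\varepsilon^{1/2}$.

\emph{The supremum in time.} Let $(Y,r)$ be one of $(Z,1)$, $(\cZ,1)$, $(\tau_h\cZ-\cZ,|h|)$ and $(D,\varepsilon)$. Then $Y(0,\cdot)=0$, and the bounds above give, uniformly in $X$,
\[
\|Y(T,X)-Y(S,X)\|_{L^p(\Omega)}\le C\min\{r^{1/2},|T-S|^{1/4}\}\le Cr^\alpha|T-S|^{(1-2\alpha)/4}.
\]
For large $p$, Kolmogorov's criterion yields $\E\sup_T|Y(T,X)|^p\le Cr^{\alpha p}$. Integrating against $w_\varrho$ gives $Y=\cO(r^\alpha)$.
\end{proof}

\begin{remark}
The coupling is used only to prove $D=\cO(\varepsilon^\alpha)$. In \cite{BBS} any pair of noises satisfying the linear approximation result is admitted, and such pairs are covered too. That result implies, for all small $\gamma>0$, that $|D(T,X)|\le\varepsilon^{1/2-2\gamma}(1+X^2)^{\gamma/2}$ for all $T,X$, outside an event whose probability is smaller than any power of $\varepsilon$. On that event use the Cauchy--Schwarz inequality and $D=\cO(1)$. Choosing $\gamma$ small in terms of $p$ gives $D=\cO(\varepsilon^\alpha)$.
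\end{remark}

\section{Regularity for the Ginzburg--Landau equation}\label{sec:reg}

The first step of the next proof is a parabolic form of Kato's inequality \cite{Kato}.

\begin{theorem}[Regularity]\label{thm:reg}
If $A_0$ is regular, then so are $B$, $A$, $|A|^2A$, $A^3$ and $F$.
\end{theorem}

\begin{proof}
Let $\langle z\rangle=(1+|z|^2)^{1/2}$. We claim that \eqref{e:mild} implies
\begin{equation}\label{e:kato}
\langle B(T)\rangle\le P_T\langle A_0\rangle+\int_0^TP_s\Big[\frac{\operatorname{Re}(\bar BF)}{\langle B\rangle}\Big](T-s)\,ds
\end{equation}
for arbitrary data $A_0\in L^1_{\varrho'}$ and $F\in L^1(0,T_0;L^1_{\varrho'})$. If the data are smooth with compact support, convexity of $\langle\cdot\rangle$ gives
\[
(\partial_T-4\partial^2)\langle B\rangle\le\operatorname{Re}(\bar BF)/\langle B\rangle,
\]
and \eqref{e:kato} follows because $P_s$ preserves positivity. In general, approximate the data in the stated spaces. The corresponding $B$ converge in $C([0,T_0];L^1_{\varrho'})$ by Lemma~\ref{lem:heat}. The map $z\mapsto\langle z\rangle$ is Lipschitz and $z\mapsto\bar z/\langle z\rangle$ is bounded and continuous, so \eqref{e:kato} passes to the limit by dominated convergence.

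Our $F=\nu B-3|B+\cZ|^2(B+\cZ)$ lies in $L^1(0,T_0;L^1_{\varrho'})$ almost surely. By Young's inequality,
\[
\operatorname{Re}(\bar BF)\le|B|\Big(|\nu||B|-3|B|^3+C|\cZ|\big(|B|^2+|\cZ|^2\big)\Big)\le C|B|\,(1+|\cZ|^3).
\]
Therefore
\[
|B(T)|\le P_T\langle A_0\rangle+C\int_0^TP_s(1+|\cZ|^3)(T-s)\,ds .
\]
By \eqref{e:mink} and Lemmas~\ref{lem:heat} and~\ref{lem:gauss} we get $B=\cO(1)$, and hence $F=\cO(1)$.

Let $J$ be the integral in \eqref{e:mild}. By \eqref{e:mink} and Lemma~\ref{lem:heat}, $\|J'\|_p\le C\int_0^{T_0}s^{-1/2}ds\le C$. Thus, for $|h|\le1$,
\[
\tau_hB-B=P_T(\tau_hA_0-A_0)-\int_0^h\tau_yJ'\,dy=\cO(|h|^\alpha).
\]
So $B$ is regular. The other fields are polynomials in $B$, $\cZ$ and their conjugates.
\end{proof}

\section{Residual}\label{sec:res}

Let $A_0$ be regular and put $P=P_{\varepsilon^2}$. We approximate $V$ by
\[
\Psi=B_1\e_1+B_3\e_3+c.c.,
\]
where
\[
B_1=PB,\qquad B_3(T)=-\int_0^Te^{-64s/\varepsilon^2}P(A^3)(T-s)\,ds .
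\]
These amplitudes solve
\begin{equation}\label{e:B13}
\partial_TB_1=4B_1''+\nu B_1-3P(|A|^2A),\qquad \partial_TB_3=-64\varepsilon^{-2}B_3-P(A^3).
\end{equation}
For fixed $\varepsilon$, almost surely, $\Psi$, $\partial_T\Psi$ and all their space derivatives lie in $L^\infty(0,T_0;L^p_\varrho)$ for every $p$. We can therefore define
\[
G=\Psi+Z-U_A,\qquad \Res=-\partial_T\Psi+L\Psi-(\Psi+Z)^3 .
\]

\begin{theorem}[Residual]\label{thm:res}
We have $G=\cO(\varepsilon^\alpha)$, and for every $p\ge2$
\[
\Big\|\int_0^{T_0}\|\Res(T)\|_{L^2_\varrho}\,dT\Big\|_{L^p(\Omega)}\le C_p\,\varepsilon^\alpha .
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:reg} and Lemma~\ref{lem:heat} with $s=\varepsilon^2$ give
\begin{equation}\label{e:moll}
(P-1)f=\cO(\varepsilon^\alpha)\qquad\text{for }f\in\{B,\ |A|^2A,\ A^3\}.
\end{equation}
Together with \eqref{e:mink} and $\int_0^\infty e^{-64s/\varepsilon^2}ds=\varepsilon^2/64$, they also give
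\begin{equation}\label{e:B3}
B_3=\cO(\varepsilon^2),\qquad \varepsilon^{j-2}\partial^jB_3=\cO(\varepsilon^\alpha)\quad\text{for }1\le j\le4 .
\end{equation}
By Lemma~\ref{lem:gauss} it follows that
\[
G=D+\big(\e_1(P-1)B+\e_3B_3+c.c.\big)=\cO(\varepsilon^\alpha).
\]

To compute the residual, use $\varepsilon\partial(f\e_n)=\e_n(in+\varepsilon\partial)f$. This gives
\begin{align*}
L(f\e_1)&=\e_1\big(\nu f+4f''-4i\varepsilon f'''-\varepsilon^2f''''\big),\\
L(f\e_3)&=\e_3\big((\nu-64\varepsilon^{-2})f+96i\varepsilon^{-1}f'+52f''-12i\varepsilon f'''-\varepsilon^2f''''\big).
\end{align*}
Moreover $U_A^3=3|A|^2A\,\e_1+A^3\e_3+c.c.$ With \eqref{e:B13} we arrive at
\[
\Res=\big[U_A^3-(U_A+G)^3\big]+\big(r_1\e_1+r_3\e_3+c.c.\big),
\]
where
\begin{align*}
r_1&=3(P-1)(|A|^2A)-4i\varepsilon B_1'''-\varepsilon^2B_1'''',\\
r_3&=(P-1)(A^3)+\nu B_3+96i\varepsilon^{-1}B_3'+52B_3''-12i\varepsilon B_3'''-\varepsilon^2B_3''''.
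\end{align*}
The square bracket is $\cO(\varepsilon^\alpha)$, since $U_A=\cO(1)$ and $G=\cO(\varepsilon^\alpha)$. By \eqref{e:moll} and \eqref{e:B3}, so are $r_3$ and the first term of $r_1$.

The remaining terms are multiples of $\varepsilon^{j-2}\partial^jB_1$ with $j=3,4$. By \eqref{e:mild},
\[
\partial^jB_1(T)=\partial^jP_{T+\varepsilon^2}A_0+\int_0^T\partial^jP_{s+\varepsilon^2}F(T-s)\,ds .
\]
Both $A_0$ and $F$ are regular, so Minkowski's inequality and Lemma~\ref{lem:heat} give
\[
\Big\|\int_0^{T_0}\|\partial^jB_1(T)\|_{L^p_\varrho}\,dT\Big\|_{L^p(\Omega)}
\le C\int_0^\infty(s+\varepsilon^2)^{(\alpha-j)/2}ds\le C\varepsilon^{2+\alpha-j},
\]
because $j-\alpha>2$. Since $L^p_\varrho$ embeds into $L^2_\varrho$ for $p\ge2$, the proof is complete.
\end{proof}

\section{Approximation}\label{sec:app}

The error $R=V-\Psi$ is a weak solution of
\begin{equation}\label{e:R}
\partial_TR=LR-\big[(R+\Psi+Z)^3-(\Psi+Z)^3\big]+\Res .
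\end{equation}
We estimate it by the weighted energy method of \cite{MS} and \cite[Section 6]{BBS}. To justify the computation we use the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Tem}: if $y\in L^2(0,T_0;H^2(\R))$ and $\partial_Ty\in L^2(0,T_0;H^{-2}(\R))$, then $y\in C([0,T_0];L^2(\R))$ and $\frac{d}{dT}\|y\|_{L^2}^2=2\langle\partial_Ty,y\rangle$.

\begin{lemma}\label{lem:energy}
There is a constant $C$, depending only on $\nu$, $\varrho$ and $T_0$, such that almost surely
\[
\sup_{[0,T_0]}\|R\|_{L^2_\varrho}\le C\|R(0)\|_{L^2_\varrho}+C\int_0^{T_0}\|\Res(T)\|_{L^2_\varrho}\,dT .
\]
\end{lemma}

\begin{proof}
Since $V$ is only known to lie in spaces with weight $w_{\varrho'}$, we first use the weight $\omega(X)=w_\varrho(X)/\cosh(\lambda X)$ with $0<\lambda<1$. It satisfies $|\omega'|+|\omega''|\le C\omega$ uniformly in $\lambda$. Let $\|\cdot\|$ be the norm of $L^2(\omega\,dX)$, and let $M=1+\varepsilon^2\partial^2$.

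For real $f\in H^2_{\varrho'}$, integration by parts gives
\[
\varepsilon^2\|f'\|^2=\int\omega f\,(f-Mf)\,dX+\frac{\varepsilon^2}{2}\int\omega''f^2\,dX\le C\|f\|^2+\|f\|\,\|Mf\| .
\]
As $M(\omega f)=\omega Mf+\varepsilon^2(2\omega'f'+\omega''f)$, Young's inequality yields
\[
\int Mf\,M(\omega f)\,dX\ge\|Mf\|^2-C\varepsilon\|Mf\|\big(\|f\|+\|f\|^{1/2}\|Mf\|^{1/2}\big)\ge-C\varepsilon^2\|f\|^2 .
\]
Since $L=-\varepsilon^{-2}M^2+\nu$, this shows that $\langle Lf,\omega f\rangle\le C\|f\|^2$.

The Lions--Magenes lemma applies to $y=\sqrt\omega\,R$. Indeed, $\omega$ decays exponentially, so $y\in L^2(0,T_0;H^2)$, while $\sqrt\omega\,LV$ and $\sqrt\omega\,\partial_T\Psi$ lie in $L^2(0,T_0;H^{-2})$. For the cubic, $L^1(\R)\subset H^{-2}(\R)$ and
\[
\|\sqrt\omega\,U^3\|_{L^1}\le C_\lambda\|U\|_{L^2_{\varrho'}}\|U\|_{L^4_{\varrho'}}^2\in L^2(0,T_0).
\]
We may thus test \eqref{e:R} with $\omega R$. The square bracket has the sign of $R$, because $z\mapsto z^3$ is increasing. Hence
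\[
\frac{d}{dT}\|R\|^2\le C\|R\|^2+2\|R\|\,\|\Res\| .
\]
Gronwall's inequality, applied to $(\|R\|^2+\theta)^{1/2}$ with $\theta\downarrow0$, gives the claim for the weight $\omega$, with a constant independent of $\lambda$. Let $\lambda\downarrow0$ and use monotone convergence.
\end{proof}

\begin{theorem}\label{thm:mom}
Let $\varrho>1$ and $\alpha\in(0,1/2)$, and let the possibly random initial amplitude $A_0$ be regular. Let $u$ and $A$ be solutions in the sense of Definition~\ref{def:sol}, with noises satisfying \eqref{e:coupling}. Then almost surely
\[
\sup_{[0,T_0\varepsilon^{-2}]}\|u-u_A\|_{L^2_{\varrho,\varepsilon}}\le C\|u(0)-u_A(0)\|_{L^2_{\varrho,\varepsilon}}+K_\varepsilon\,\varepsilon^{1/2+\alpha},
\]
where $C$ depends only on $\nu$, $\varrho$ and $T_0$, and the random variables $K_\varepsilon\ge0$ satisfy $\sup_{\varepsilon\in(0,1]}\E K_\varepsilon^p<\infty$ for every $p\ge1$.
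\end{theorem}

\begin{proof}
We have $U-U_A=R+G$. By Lemma~\ref{lem:energy},
\[
\sup_{[0,T_0]}\|U-U_A\|_{L^2_\varrho}\le C\|U(0)-U_A(0)\|_{L^2_\varrho}
+C\Big(\sup_{[0,T_0]}\|G\|_{L^2_\varrho}+\int_0^{T_0}\|\Res\|_{L^2_\varrho}\,dT\Big).
\]
Call the last term $K_\varepsilon\varepsilon^\alpha$. Theorem~\ref{thm:res} bounds the moments of $K_\varepsilon$, and \eqref{e:scale} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r>1$ so large that $\varrho-\varrho_0/r>1$. Writing $w_\varrho=w_{\varrho_0/r}\,w_{\varrho-\varrho_0/r}$, H\"older's inequality gives $\|f\|_{L^p_\varrho}\le C\|f\|_{L^{pr}_{\varrho_0}}$. Hence $A_0\in W^{1,p}_\varrho$ for all $p$. Since $\tau_hA_0-A_0=-\int_0^h\tau_yA_0'\,dy$, the function $A_0$ is regular for every $\alpha\in(0,1/2)$.

Given $\delta>0$, take such an $\alpha$ with $\alpha\ge1/2-\delta$ and apply Theorem~\ref{thm:mom}. By Markov's inequality,
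\[
\mathbb{P}\big(K_\varepsilon\varepsilon^{1/2+\alpha}>\varepsilon^{1-2\delta}\big)\le\mathbb{P}(K_\varepsilon>\varepsilon^{-\delta})\le C_p\,\varepsilon^{\delta p}.
\]
Any $p\ge\max\{1,q/\delta\}$ finishes the proof.
\end{proof}

\end{document}
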